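\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}

\title{Cocompact cores of folded median graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Genevois, Guerch and Tessera proved that foldings and swellings turn any parallel-preserving map between median graphs into an isometric embedding. We determine when the folded graph is cocompact, in every finite dimension, under a chain condition that holds whenever the target has a factor system. There are exactly two obstructions: a family of pairwise transverse hyperplanes with an infinitely generated stabiliser, and a highest abelian subgroup without a cocompact core. As an application, we replace finite presentability with finite generation in Beeker and Lazarovich's quasiconvexity criterion, a case they left open.
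\end{abstract}

\tableofcontents

\section{Introduction}

Stallings' folds \cite{Sta} give two things: a map between trees factors through an isometric embedding, and a finitely generated subgroup of a free group acts cocompactly on the folded tree. The first statement has been extended to median graphs (one-skeletons of CAT(0) cube complexes) as follows.

\begin{thm}[{\cite[Theorems~1.3, 5.1 and~5.4]{GGT}}]\label{thm:GGT}
Let $G$ act on countable median graphs $X,Y$, and let $\psi:X\to Y$ be equivariant and parallel-preserving. Then $\psi=\iota\circ\eta$, where $\eta:X\to Z$ is a possibly infinite sequence of equivariant foldings and swellings, and $\iota$ is an equivariant isometric embedding onto the median hull of $\psi(X)$. There is a similar factorisation $X\to Z^{c}\to Y$ in which $Z^c$ is sent onto the convex hull of $\psi(X)$.
\end{thm}

This gives no control on the size of $Z$ or $Z^c$, and both may fail to be cocompact even if $X$ is a cocompact tree. The purpose of this article is to supply the second half of Stallings' theorem.

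Let $H$ act properly on a median graph. Given a finite set $\sigma$ of hyperplanes, let $H_\sigma$ be the intersection of their stabilisers, so that $H_\emptyset=H$. A hyperplane is \emph{skewered} by $H$ if some element of $H$ sends one of its halfspaces properly into itself. A subgroup is \emph{median-cocompact} (resp.\ \emph{convex-cocompact}) if it acts cocompactly on a non-empty connected median-closed (resp.\ convex) subgraph. A free abelian subgroup of $H$ is \emph{highest} if none of its finite-index subgroups lies in a free abelian subgroup of $H$ of larger rank. We consider three conditions.
\begin{description}
\item[(FG)] $H_\sigma$ is finitely generated for every family $\sigma$ of pairwise transverse hyperplanes skewered by $H$.
\item[(AB)] Every highest abelian subgroup of $H$ is median-cocompact.
\item[(AB$^c$)] Every highest abelian subgroup of $H$ is convex-cocompact.
\end{description}

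We call the action \emph{Noetherian} if, for every sequence of hyperplanes $J_1,J_2,\ldots$, the group $H_{\{J_1,\ldots,J_{n+1}\}}$ has finite index in $H_{\{J_1,\ldots,J_n\}}$ for all large $n$. For cocompact actions, this is the condition NICC of Hagen and Susse \cite{HS}. It passes to subgroups, and it is automatic in a graph with a factor system (Lemma~\ref{lem:factor}). So it holds for all subgroups of virtually special cubulated groups \cite[Proposition~B]{BHS}, of cubulated hyperbolic groups \cite{HS}, and of lattices in products of locally finite trees. It also holds for the first known cubulation without a factor system \cite[Remark~2.4]{She}.

\begin{thm}\label{thm:Fold}
In Theorem~\ref{thm:GGT}, suppose that $G$ acts cocompactly on $X$, that $Y$ is locally finite of finite cubical dimension, and that the image $H$ of $G$ in $\mathrm{Isom}(Y)$ acts properly.
\begin{itemize}
\item Assume that $H\curvearrowright Y$ is Noetherian, or that $H$ is hyperbolic, or that $Y$ has cubical dimension at most two. Then $G$ acts cocompactly on $Z$ if and only if \textup{(FG)} and \textup{(AB)} hold.
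\item Assume that $Y$ has a factor system. Then $G$ acts cocompactly on $Z^c$ if and only if \textup{(FG)} and \textup{(AB$^c$)} hold.
\end{itemize}
\end{thm}

\paragraph{Median-cocompact subgroups.} Theorem~\ref{thm:Fold} follows from the next two characterisations.

\begin{thm}\label{thm:Median}
Let $H$ be a finitely generated group acting properly on a locally finite median graph $X$ of finite cubical dimension. Assume that one of the following holds:
\begin{itemize}
\item the action is Noetherian;
\item $H$ is hyperbolic;
\item $X$ has cubical dimension at most two.
\end{itemize}
Then $H$ is median-cocompact if and only if it satisfies \textup{(FG)} and \textup{(AB)}. Condition \textup{(AB)} can be omitted if $H$ does not contain $\ZZ^2$ or if $X$ has cubical dimension at most two.
\end{thm}

\begin{thm}\label{thm:Convex}
Let $H$ be a finitely generated group acting properly on a locally finite median graph of finite cubical dimension with a factor system. Then $H$ is convex-cocompact if and only if it satisfies \textup{(FG)} and \textup{(AB$^c$)}.
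\end{thm}

In particular, both theorems apply to every finitely generated subgroup of a right-angled Artin or Coxeter group. For hyperbolic groups, we obtain the following.

\begin{cor}\label{cor:Hyp}
Let $G$ be a hyperbolic group acting geometrically on a median graph. For a finitely generated subgroup $H\le G$, the following are equivalent:
\begin{itemize}
\item $H$ is quasiconvex;
\item $H_\sigma$ is finitely generated for every family $\sigma$ of pairwise transverse hyperplanes;
\item $H\cap Q$ is finitely generated for every quasiconvex subgroup $Q\le G$.
\end{itemize}
Consequently, $G$ is locally quasiconvex if and only if the intersection of any two finitely generated subgroups of $G$ is finitely generated.
\end{cor}

The proof of Theorem~\ref{thm:Median} is an induction on hyperplane stabilisers. If these have cocompact cores and $H$ does not, then there are arbitrarily large \emph{hollow triples}: three pairwise transverse hyperplanes that meet in pairs near an orbit of $H$, but meet all together only far from it. The model is the plane $x+y+z=0$ in $\ZZ^3$. We stack hollow triples into \emph{ladders} and use recurrence to find two commuting elements that reproduce this model.

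\paragraph{Comparison with previous works.} The closest results are \cite[Theorem~1.4]{GGT} and \cite[Theorems~1.1 and~1.2]{BL}. They require $H$ to be finitely presented, and outside dimension two they require $H$ or the ambient group to be hyperbolic. Theorem~\ref{thm:Median} contains the criterion of \cite{GGT}, and Corollary~\ref{cor:Hyp} settles the finitely generated case raised in the introduction of \cite{BL}. We do not know whether the Noetherian assumption can be removed for non-hyperbolic groups in dimension at least three. Details are given in Section~\ref{sec:comparison}.

\paragraph{Organisation of the paper.} Section~\ref{sec:prelim} collects preliminaries. Hollow triples are studied in Section~\ref{sec:hollow} and ladders in Section~\ref{sec:ladders}. Section~\ref{sec:flat} produces the abelian obstruction. The results above are proved in Section~\ref{sec:cores}. Section~\ref{sec:comparison} contains examples and the comparison with the literature.

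\section{Preliminaries}\label{sec:prelim}

From now on, $X$ is a locally finite median graph of cubical dimension $\Delta<\infty$, and groups act properly. A set of vertices, or a subgraph, is \emph{$H$-finite} if it is $H$-invariant and has finitely many orbits of vertices.

\paragraph{Median geometry.} Halfspaces are denoted by lower-case letters. The hyperplane delimiting $a$ is $A$, its carrier is $N(A)$, and the complement of $a$ is $a^*$. The \emph{depth} of a vertex $x$ in $a$ is $d(x,a^*)$. We use the following standard facts freely (see \cite{Sag} and \cite[Section~2]{HS}).
\begin{itemize}
\item Halfspaces, carriers and fibers are convex. Finitely many pairwise intersecting convex subgraphs have a common vertex (the Helly property).
\item Two distinct hyperplanes are transverse if their four quadrants are non-empty. Otherwise, exactly one quadrant is empty. In particular, if $a\cap b$ and $a^*\cap b^*$ are non-empty, then $a$ and $b$ are nested or transverse.
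\item Pairwise transverse hyperplanes are dual to a cube, which can be chosen to contain any given vertex lying in all their carriers.
\item If $U,V$ are convex, the gate in $U$ of any vertex of $V$ lies at distance $d(U,V)$ from $V$. If $p\in U$ and $q\in V$ realise $d(U,V)$, every hyperplane separating $p$ from $q$ separates $U$ from $V$.
\item Among $n$ halfspaces that are pairwise nested or transverse, at least $n/\Delta$ form a chain.
\end{itemize}
If $a\subsetneq ga$ for some isometry $g$, then every vertex lies in $g^na$ for $n\gg0$, at a depth tending to infinity, and lies outside $g^na$ for $n\ll0$.

A \emph{median subgraph} is a non-empty connected induced subgraph whose vertex set is median-closed.

\begin{lemma}\label{lem:hull}
Median subgraphs are isometrically embedded. The median hull of a connected subgraph $\Gamma$ is a median subgraph, and it misses every intersection of two halfspaces that $\Gamma$ misses.
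\end{lemma}

\begin{proof}
The median $m$ is $1$-Lipschitz in each variable. If $\gamma$ is a path from $x$ to $y\neq x$ in a median subgraph, then $m(x,y,\gamma)$ is a path from $x$ to $y$ lying in the subgraph and in the interval between $x$ and $y$. So $x$ has a neighbour in the subgraph closer to $y$, and the first assertion follows by induction. Similarly, the medians of the triples of vertices of $\Gamma$ span a connected subgraph, and iterating shows that the hull is connected. Finally, if $m(x,y,z)\in a\cap b$, then two of $x,y,z$ lie in $a$ and two lie in $b$, so one lies in $a\cap b$. Hence the complement of $a\cap b$ is median-closed.
\end{proof}

Thus a median subgraph $Y$ is a median graph. We identify its hyperplanes with the hyperplanes of $X$ crossing it. Convex subgraphs of $X$ have convex traces on $Y$, and two hyperplanes are transverse \emph{in $Y$} when their four quadrants meet $Y$.

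\begin{lemma}\label{lem:equal}
Let $Y$ be a median subgraph of a convex subgraph $W$. Suppose that every hyperplane crossing $W$ crosses $Y$, and that any two hyperplanes transverse in $W$ are transverse in $Y$. Then $Y=W$.
\end{lemma}

\begin{proof}
Let $v\in W$. Consider the halfspaces containing $v$ that are delimited by the hyperplanes dual to the edges of $W$ at $v$. Their intersection with $W$ is $\{v\}$. Let $a,b$ be two of them. If they are transverse, then $a\cap b$ meets $Y$. If not, then $a^*\cap b^*=\emptyset$, and a path in $Y$ from $a^*$ to $b^*$ passes through $a\cap b$. The Helly property in $Y$ gives $v\in Y$.
\end{proof}

\paragraph{Cocompact cores.} The next two lemmas are essentially standard; compare \cite{Fio,FLS}.

\begin{lemma}\label{lem:finite}
Let $\Omega$ be an $H$-finite set of vertices and let $k,R\geq0$. There are finitely many $H$-orbits of tuples $(x,J_1,\ldots,J_k)$ with $x\in\Omega$ and $d(x,N(J_i))\le R$ for all $i$. Moreover:
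\begin{enumerate}
\item[(i)] for every finite $\sigma$, the set of $x\in\Omega$ within distance $R$ of $N(J)$ for all $J\in\sigma$ is $H_\sigma$-finite;
\item[(ii)] there exists $R'$ such that, if $x\in\Omega$ and the halfspace $a$ meets $\Omega$, then $d(x,a)\le R$ implies $d(x,a\cap\Omega)\le R'$;
\item[(iii)] if $H$ is finitely generated and $x$ is a vertex, there exists $R_0$ such that every halfspace in which $x$ has depth $>R_0$ either contains $Hx$ or contains points of $Hx$ of arbitrarily large depth.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion follows from local finiteness, and it implies (i) and (ii). For (iii), the halfspaces $a$ such that $a$ and $a^*$ both meet $Hx$ form finitely many orbits, since $H$ is finitely generated. The supremum of the depth in $a$ of the points of $Hx$ depends only on the orbit of $a$. Take $R_0$ larger than those suprema that are finite.
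\end{proof}

\begin{lemma}\label{lem:core}
For a finitely generated group $H$, the following are equivalent:
\begin{itemize}
\item $H$ is median-cocompact;
\item the median hull of some non-empty $H$-finite set is $H$-finite;
\item every $H$-finite set lies in an $H$-finite median subgraph.
\end{itemize}
If they hold, then $H_\sigma$ is median-cocompact for every finite set of hyperplanes $\sigma$. If $H$ is convex-cocompact, the convex hull of every $H$-finite set is $H$-finite.
\end{lemma}

\begin{proof}
Let $M$ be a non-empty $H$-finite median-closed set, and let $M^+$ be the union of the cubes meeting $M$. It is $H$-finite. Suppose that $x_i$ and $y_i$ lie in a common cube for $i=1,2,3$. Then so do $m(x_1,x_2,x_3)$ and $m(y_1,y_2,y_3)$. Indeed, otherwise these medians lie in disjoint halfspaces $a,b$ with $A\ne B$. Some index $i$ then satisfies $x_i\in a$ and $y_i\in b$, which is impossible. So $M^+$ is median-closed. Taking $x_3=y_3$ shows that $M^+$ is convex if $M$ is.

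Any $H$-finite set lies in a connected $H$-finite subgraph $\Gamma$, and $\Gamma$ lies in some iterate of $M\mapsto M^+$. With Lemma~\ref{lem:hull}, this gives the equivalences and the last assertion.

Finally, given a hyperplane $J$, choose an $H$-finite median subgraph $Y$ meeting $N(J)$. Then $Y\cap N(J)$ is a median subgraph, and it is $H_J$-finite by Lemma~\ref{lem:finite}. The case of a general $\sigma$ follows by induction.
\end{proof}

It follows that median-cocompactness is invariant under commensurability. It also follows that, if $H$ preserves a median subgraph $W$, then $H$ is median-cocompact in $X$ if and only if it is so in $W$, and the subgraphs provided by the lemma can be taken inside $W$. Median-cocompact groups are finitely generated, and their orbit maps are quasi-isometric embeddings.

\paragraph{Factor systems.} Consider the smallest family of subgraphs that contains $X$ and the fibers of all hyperplanes, and is closed under gate projections. As in \cite{HS}, $X$ \emph{has a factor system} if the number of members of this family containing a vertex is uniformly bounded. For a finite non-empty set $\sigma$ of hyperplanes, let $\sigma^\perp$ be the set of hyperplanes transverse to all those in $\sigma$.

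\begin{lemma}\label{lem:factor}
If $X$ has a factor system, then strictly monotone chains of sets of the form $\sigma^\perp$ have bounded length, and every action on $X$ is Noetherian.
\end{lemma}

\begin{proof}
Given hyperplanes $J_1,J_2,\ldots$ with fibers $F_1,F_2,\ldots$, set $P_1=F_1$ and let $P_{n+1}$ be the projection of $F_{n+1}$ onto $P_n$. These are nested members of the family, so they take boundedly many values. The hyperplanes crossing $P_n$ are those of $\{J_1,\ldots,J_n\}^\perp$. Listing successively the elements of $\sigma_1,\sigma_2,\ldots$ bounds the length of any chain $\sigma_1^\perp\supsetneq\sigma_2^\perp\supsetneq\cdots$.

Now choose $n$ such that $P_k=P_n$ for all $k>n$. For such a $k$, all vertices of $P_n$ lie at the same distance from $F_k$. A finite-index subgroup of $H_{\{J_1,\ldots,J_n\}}$ preserves $P_n$, so the orbit of $J_k$ under this subgroup is finite by local finiteness.
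\end{proof}

\section{Hollow triples}\label{sec:hollow}

In Sections~\ref{sec:hollow}--\ref{sec:flat}, we assume that
\begin{itemize}
\item $X$ is the median hull of a connected $H$-finite subgraph $\Gamma$;
\item the stabiliser in $H$ of every hyperplane is median-cocompact;
\item $X$ is not $H$-finite.
\end{itemize}
These three sections prove the inductive step of Theorem~\ref{thm:Median}.

\begin{thm}\label{thm:Step}
Under these assumptions, $\Delta\geq3$. If moreover the action is Noetherian, then $H$ has a subgroup $P\cong\ZZ^2$ such that no finite-index subgroup of $P$ lies in a median-cocompact subgroup of $H$.
\end{thm}

\subsection{Cores of hyperplanes}

Every hyperplane crosses $\Gamma$, so there are finitely many orbits of hyperplanes. By Lemmas~\ref{lem:finite} and~\ref{lem:core}, for each hyperplane $A$ there is an $H_A$-finite median subgraph $Y_A$ with
$$\Gamma\cap N(A)\subset Y_A\subset N(A).$$
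We choose the $Y_A$ equivariantly.

\begin{lemma}\label{lem:pairs}
There are finitely many orbits of pairs of transverse hyperplanes.
\end{lemma}

\begin{proof}
It suffices to show that, if $A$ and $B$ are transverse, then $B$ crosses $Y_A$ or $A$ crosses $Y_B$. Otherwise, $Y_A\subset b$ and $Y_B\subset a$ for suitable sides $a,b$. Then no edge of $\Gamma$ leaves $a^*\cap b^*$. But $\Gamma$ is connected, and it meets all four quadrants by Lemma~\ref{lem:hull}.
\end{proof}

We may therefore enlarge $\Gamma$ so that it contains a square $S_{AB}$ dual to each transverse pair $\{A,B\}$. We then choose the $Y_A$ again for this new $\Gamma$, so that $S_{AB}\subset Y_A\cap Y_B$. From now on, $\Gamma$ and the $Y_A$ are fixed. Their union $\Omega$ is $H$-finite. Note that $S_{AB}$ lies on one side of every hyperplane other than $A$ and $B$.

A \emph{triple} is a set of three pairwise transverse hyperplanes.

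\begin{lemma}\label{lem:triples}
There are infinitely many orbits of triples. In particular, $\Delta\ge3$.
\end{lemma}

\begin{proof}
Otherwise, $Y_A$ lies in an $H_A$-finite median subgraph of $N(A)$ containing a $3$-cube dual to each triple that contains $A$. By Lemma~\ref{lem:equal}, this subgraph is $N(A)$. As there are finitely many orbits of hyperplanes, $X$ is $H$-finite, a contradiction.
\end{proof}

\begin{definition}
A triple $\{A,B,C\}$ is \emph{regular} if $H_{\{A,B,C\}}$ is finite and if, in each of $Y_A,Y_B,Y_C$, the two other hyperplanes are not transverse.
\end{definition}

\begin{lemma}\label{lem:regular}
There are finitely many orbits of non-regular triples.
\end{lemma}

\begin{proof}
Since $Y_A$ has finitely many $H_A$-orbits of squares, the second condition fails for only finitely many orbits.

For each hyperplane $D$, choose equivariantly an $H_D$-finite median subgraph $Y'_D$ containing every cube that has an edge dual to $D$ with both endpoints in $\Omega$. Suppose that $H_{\{A,B,C\}}$ is infinite. Pick vertices $p_1\in S_{AB}$, $p_2\in S_{BC}$, $p_3\in S_{CA}$, and an element $k\in H_{\{A,B,C\}}$ with
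$$d(p_1,kp_1)>2d(p_1,p_2)+2d(p_1,p_3)+3.$$
Then some hyperplane $D\notin\{A,B,C\}$ separates $p_i$ from $kp_i$ for $i=1,2,3$.

The connected subgraph $Y_A\cap N(B)$ contains $p_1$ and $kp_1$, so it contains an edge dual to $D$. This edge lies in a $3$-cube dual to $A,B,D$. Hence $A$ and $B$ are transverse in $Y'_D$. The same holds for the two other pairs, so $A,B,C$ are dual to a $3$-cube of $Y'_D$. There are finitely many orbits of such cubes.
\end{proof}

\subsection{Heights}

\begin{definition}
A \emph{hollow triple} is an ordered triple $(a,b,c)$ of pairwise transverse halfspaces such that $a\cap b\cap c\cap\Gamma=\emptyset$. It is \emph{regular} if $\{A,B,C\}$ is.
\end{definition}

\begin{lemma}\label{lem:octant}
A regular triple $\{A,B,C\}$ has exactly one choice of sides $(a,b,c)$ that is hollow. This choice satisfies
$$b\cap c\cap Y_A=a\cap c\cap Y_B=a\cap b\cap Y_C=\emptyset.$$
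\end{lemma}

\begin{proof}
Let $a,b,c$ be the sides of $A,B,C$ that do not contain $S_{BC},S_{CA},S_{AB}$ respectively. These three squares meet the seven octants other than $a\cap b\cap c$. In $Y_A$, the squares $S_{AB}$ and $S_{CA}$ meet the three quadrants of $\{B,C\}$ other than $b\cap c$. By regularity, $b\cap c\cap Y_A=\emptyset$. The two other equalities are symmetric. Consequently, no edge of $\Gamma$ leaves $a\cap b\cap c$. Since $\Gamma$ is connected and meets other octants, it misses this one.
\end{proof}

So there are infinitely many orbits of hollow triples. For a hollow triple $\tau=(a,b,c)$, set
$$\cA(\tau)=\{\text{halfspaces } a'\supset a \mid a'\cap b\cap c\cap\Gamma=\emptyset\}.$$
Every $a'\in\cA(\tau)$ is delimited by a hyperplane other than $B$ and $C$, and misses a vertex of $S_{BC}$. So it misses all of $S_{BC}$. This has three consequences:
\begin{itemize}
\item $(a',b,c)$ is again a hollow triple;
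\item $\cA(\tau)$ is finite;
\item the elements of $\cA(\tau)$ are pairwise nested or transverse.
\end{itemize}
The \emph{height} $\alpha(\tau)$ is the largest $n$ for which $\cA(\tau)$ contains a chain $a=a_0\subsetneq\cdots\subsetneq a_n$. The heights $\beta(\tau)$ and $\gamma(\tau)$ are defined in the same way, by enlarging $b$ and $c$ respectively. All three are $H$-invariant.

\begin{lemma}\label{lem:height}
For every $k$, there are finitely many orbits of hollow triples with $\alpha\le k$. The same holds for $\beta$ and $\gamma$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:regular}, there exists $M\geq1$ such that a triple $\{A,B,C\}$ is regular whenever $d(a\cap Y_B,c\cap Y_B)\ge M$ for some sides $a,c$.

Let $\tau=(a,b,c)$ be hollow with $\alpha(\tau)\le k$. We may assume that $\tau$ is regular, so that $a\cap Y_B$ and $c\cap Y_B$ are disjoint. Let $p\in a\cap Y_B$ and $q\in c\cap Y_B$ realise their distance. Then $q\in N(B)\cap N(C)$.

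There are $d(q,a)$ halfspaces that contain $a$ and not $q$. Each separates $p$ from $q$, hence misses $c\cap Y_B$. They include a chain $a=a_0\subsetneq\cdots\subsetneq a_n$ with $n+1\ge d(q,a)/\Delta$. Each $a_i$ contains $a$ and misses $S_{BC}$, so $A_i$ is transverse to $B$ and $C$.

For $i\le n-M$, we have $d(a_i\cap Y_B,c\cap Y_B)\ge M$, so $\{A_i,B,C\}$ is regular. By Lemma~\ref{lem:octant}, its hollow choice of sides is $(a_i,b,c)$ or $(a_i,b^*,c)$. The latter is excluded, because $S_{CA}$ meets $a\cap b^*\cap c$. Hence $a_i\in\cA(\tau)$, and $n-M\le k$. This bounds $d(q,a)$ in terms of $k$, and we conclude by Lemma~\ref{lem:finite}. The other heights are symmetric.
\end{proof}

Thus the three heights are unbounded, and one of them is large if and only if the others are. We fix integers $\nu_0,\nu,\nu_1\geq1$ such that, for every hollow triple,
\begin{equation}\label{eq:const}
\alpha\ge\nu_0\Rightarrow\text{regular},\qquad
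\gamma\ge\nu\Rightarrow\alpha\ge\nu_0+1,\qquad
\gamma=\nu\Rightarrow\alpha\le\nu_1 .
\end{equation}

\section{Ladders}\label{sec:ladders}

In this section, we pass from large hollow triples to the following algebraic configuration.

\begin{prop}\label{prop:config}
If the action is Noetherian, there exist a regular hollow triple $(a,b,c)$, a median-cocompact subgroup $K\le\Stab_H(a)$, and elements $h\in K$ and $g\in H$ such that $g$ commensurates $K$ and
$$b\subsetneq hb,\qquad gb=b,\qquad a\subsetneq ga,\qquad gc\subsetneq c .$$
\end{prop}

\subsection{Finite ladders}

\begin{definition}
A \emph{ladder} of length $n\le\infty$ consists of a halfspace $b$ and a sequence of pairs of halfspaces $(a_t,c_t)$, $0\le t\le n$, such that:
\begin{description}
\item[(L1)] $(a_t,b,c_t)$ is hollow and $\gamma(a_t,b,c_t)=\nu$;
\item[(L2)] for $t<n$, we have $a_t\subsetneq a_{t+1}$, and $(a_{t+1},b,c_t)$ is hollow and regular;
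\item[(L3)] $c_s\cap c_t\cap Y_B\ne\emptyset$ for all $s,t$.
\end{description}
It is \emph{straight} if, for every finite $m\le n$, some $h\in H$ fixes $a_0,\ldots,a_m$ and satisfies $b\subsetneq hb$.
\end{definition}

By \eqref{eq:const}, the triples in (L1) are regular.

\begin{lemma}\label{lem:ladderfinite}
For every finite $n$, there are finitely many orbits of ladders of length $n$.
\end{lemma}

\begin{proof}
The case $n=0$ is Lemma~\ref{lem:height}. It remains to see that $(a_t,b,c_t)$ leaves finitely many choices for $(a_{t+1},c_{t+1})$. First, $a_{t+1}$ lies in the finite set $\cA(a_t,b,c_t)$. Fix it, and set $U=a_{t+1}\cap Y_B$.

Let $\Pi$ be the set of vertices of $U$ closest to $c_t\cap Y_B$. As $(a_{t+1},b,c_t)$ is regular, $U$ misses $c_t$. So $\Pi$ lies at bounded distance from $N(A_{t+1})$, $N(B)$ and $N(C_t)$. The group $H_{\{A_{t+1},B,C_t\}}$ is finite, so $\Pi$ is finite by Lemma~\ref{lem:finite}.

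Given a possible $c_{t+1}$, use (L3) to pick $q\in c_t\cap c_{t+1}\cap Y_B$, and let $x$ be its gate in $U$. Then $x\in\Pi$, and $x$ lies at distance $d(U,c_{t+1}\cap Y_B)$ from $c_{t+1}\cap Y_B$. This distance is positive by regularity, and it is uniformly bounded by (L1) and Lemma~\ref{lem:height}. So $N(C_{t+1})$ is at bounded distance from $\Pi$, which leaves finitely many choices.
\end{proof}

\begin{lemma}\label{lem:ladderexists}
Let $\tau=(a,b,c)$ be hollow with $\gamma(\tau)\ge(n+1)\nu$. There is a ladder $(b;(a_t,c_t))$ of length $n$ with $a_0=a$ and $a_t\in\cA(\tau)$ for all $t$.
\end{lemma}

\begin{proof}
Suppose that $a_t\in\cA(\tau)$ has been constructed, with $m:=\gamma(a_t,b,c)\ge(n+1-t)\nu$. Take a chain $c=c^0\subsetneq\cdots\subsetneq c^m$ realising this height, and set $c_t=c^{m-\nu}$. Since the chain has maximal length, $\gamma(a_t,b,c_t)=\nu$.

By \eqref{eq:const}, $\alpha(a_t,b,c_t)\ge\nu_0+1$. So there exists $a_{t+1}\supsetneq a_t$ in $\cA(a_t,b,c_t)$ with $\alpha(a_{t+1},b,c_t)\ge\nu_0$. This gives (L2). Since $c\subset c_t$, we have $a_{t+1}\in\cA(\tau)$. The chain $c^0,\ldots,c^{m-\nu}$ shows that $\gamma(a_{t+1},b,c)\ge m-\nu$, so the induction continues. Finally, (L3) holds because every $c_t$ contains $c$.
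\end{proof}

\begin{lemma}\label{lem:straight}
There exist straight ladders of every finite length.
\end{lemma}

\begin{proof}
Fix $n$, and let $m$ be a large integer. Take a hollow triple $\tau=(a,b_0,c)$ with $\beta(\tau)$ very large compared with $m$ and $n$. By Lemma~\ref{lem:height}, the first terms $b_0\subsetneq\cdots\subsetneq b_m$ of a chain realising $\beta(\tau)$ satisfy $\gamma(a,b_j,c)\ge(n+1)\nu$. Lemma~\ref{lem:ladderexists} gives ladders $\Lambda_j=(b_j;(a^j_t,c^j_t))$ of length $n$, with $a^j_0=a$ and
$$a^j_t\in\cA(a,b_j,c)\subset\cA(\tau).$$

Define the \emph{level} of a halfspace $a'\supset a$ as the maximal length of a chain of halfspaces from $a$ to $a'$. By Lemma~\ref{lem:ladderfinite}, the levels of the $a^j_t$ are bounded in terms of $n$ only. Distinct elements of $\cA(\tau)$ of the same level are not nested, hence are transverse, so there are at most $\Delta$ of them. Therefore, the number of possible sequences $(a^j_0,\ldots,a^j_n)$ is bounded in terms of $n$ only.

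If $m$ is large enough, there exist $i<j$ for which these sequences coincide and $\Lambda_j=h\Lambda_i$ for some $h\in H$. Then $h$ fixes every $a^i_t$, and $hb_i=b_j\supsetneq b_i$. So $\Lambda_i$ is straight.
\end{proof}

\subsection{A recurrent ladder}

\begin{proof}[Proof of Proposition~\ref{prop:config}]
Let $\mathcal L_n$ be the set of orbits of straight ladders of length $n$. It is finite and non-empty. Deleting the last pair defines maps $\mathcal L_{n+1}\to\mathcal L_n$, whose inverse limit $\mathcal L$ is a non-empty compact metrisable space. By choosing representatives successively, we see that every point of $\mathcal L$ is represented by an infinite straight ladder. Deleting the first pair defines a continuous map $\mathcal L\to\mathcal L$.

By Birkhoff's recurrence theorem, every continuous self-map of a non-empty compact metric space has a recurrent point \cite[Theorem~1.1]{Fur}. So there is an infinite straight ladder $(b;(a_t,c_t))$ with the following property. For every $n$, there are infinitely many $u$ for which some $g_u\in H$ satisfies
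\begin{equation}\label{eq:return}
g_ub=b,\qquad g_ua_t=a_{u+t},\qquad g_uc_t=c_{u+t}\qquad(0\le t\le n).
\end{equation}

Let $K_m$ be the subgroup of $H$ fixing each of $a_0,\ldots,a_m$. As the action is Noetherian, we can fix $n$ such that $K_m$ has finite index in $K:=K_n$ for all $m\ge n$. The group $K$ is median-cocompact, by Lemma~\ref{lem:core} applied to $H_{A_0}$. By straightness, it contains an element $h$ with $b\subsetneq hb$. Call $u$ a \emph{return time} if \eqref{eq:return} holds for this $n$.

\begin{claim}
For every return time $u$, the element $g_u$ commensurates $K$.
\end{claim}

Write $f=g_u$. The group $fKf^{-1}$ is the subgroup fixing $a_u,\ldots,a_{u+n}$, so it contains $K_{u+n}$, which has finite index in $K$. Hence $f^{-1}Kf$ is virtually contained in $K$. By induction,
$$K\cap f^{-1}Kf\cap\cdots\cap f^{-k}Kf^k$$
has finite index in $f^{-k}Kf^k$. These intersections are the pointwise stabilisers of an increasing sequence of finite sets of halfspaces. By the Noetherian property, they are eventually commensurable. So $f^{-k}Kf^k$ and $f^{-k-1}Kf^{k+1}$ are commensurable for large $k$, and conjugating proves the claim.

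\begin{claim}\label{claim:nested}
If $u>s+\nu_1$, then $c_s$ and $c_u$ are transverse or $c_u\subsetneq c_s$.
\end{claim}

The two halfspaces intersect by (L3). Both miss the non-empty set $a_s\cap b\cap\Gamma$, because $a_s\subset a_u$. So they are nested or transverse. If $c_s\subset c_u$, then $a_u\in\cA(a_s,b,c_s)$, so $\alpha(a_s,b,c_s)\ge u-s>\nu_1$. This contradicts \eqref{eq:const} and proves the claim.

Now take $\Delta+1$ return times that are pairwise more than $\nu_1$ apart. The corresponding halfspaces $c_u$ cannot be pairwise transverse, so two of these times $s<u$ satisfy $c_u\subsetneq c_s$. The proposition holds with $a=a_0$, $c=c_0$ and $g=g_s^{-1}g_u$.
\end{proof}

\section{The abelian obstruction}\label{sec:flat}

We now complete the proof of Theorem~\ref{thm:Step}. Let $a,b,c,K,g,h$ be given by Proposition~\ref{prop:config}. We will show that $K$ is virtually cyclic, so that $g$ commutes with a power of $h$.

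Set $L=K\cap\Stab_H(b)$. This group is median-cocompact, hence finitely generated, and it is commensurated by $g$. Fix a vertex $x\in\Gamma\cap a\cap b$. For $n\ge0$, we now write
$$a_n=g^{-n}a,\qquad c_n=g^{-n}c .$$
The triple $(a_n,b,c_n)$ is hollow and regular, and the depth of $x$ in $c_n$ tends to infinity with $n$.

The set $g^{-n}Kx$ lies in $\Gamma\cap a_n$, so it misses $b\cap c_n$. The set $g^{-n}Lx$ lies in $\Gamma\cap a_n\cap b$, so it misses $c_n$. Since $g$ commensurates $K$ and $L$, these two sets are at finite Hausdorff distance from $Kx$ and $Lx$ respectively. So, for every $n$, there is a constant $R_n$ such that:
\begin{description}
\item[(D1)] no point of $Kx$ has depth $>R_n$ in both $b$ and $c_n$;
\item[(D2)] no point of $Lx$ has depth $>R_n$ in $c_n$.
\end{description}

\begin{lemma}\label{lem:Lfinite}
The group $L$ is finite.
\end{lemma}

\begin{proof}
For large $n$, Lemma~\ref{lem:finite}(iii) and (D2) give $Lx\subset c_n$. By (D2) again, $Lx$ lies within distance $R_n$ of $N(C_n)$, so the $L$-orbit of $C_n$ is finite. Moreover, $L$ is commensurable with $g^{-n}Lg^n$, which fixes $A_n$ and $B$. Hence a finite-index subgroup of $L$ lies in the finite group $H_{\{A_n,B,C_n\}}$.
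\end{proof}

\begin{lemma}\label{lem:hskewers}
For all large $n$ and every vertex $z$, we have $h^jz\in c_n^*$ for $j\ll0$ and $h^jz\in c_n$ for $j\gg0$.
\end{lemma}

\begin{proof}
Some positive power $h'$ of $h$ lies in $g^{-n}Kg^n$, and so fixes $a_n$. Pick $y\in\Gamma\cap a_n\cap c_n$. For $j\ll0$, the vertex $(h')^jy$ lies in $\Gamma\cap a_n\cap b$, hence in $c_n^*$. It follows that no non-trivial power of $h$ stabilises $C_n$.

By local finiteness, $d(h^jz,N(C_n))\to\infty$ as $|j|\to\infty$. So $h^jz$ stays on one side of $C_n$ for $j\gg0$, and on one side for $j\ll0$. These sides do not depend on $z$, and we have seen that the second is $c_n^*$.

For large $n$, apply Lemma~\ref{lem:finite}(iii) to $\langle h\rangle$ and $x$. Since $c_n$ does not contain $\langle h\rangle x$, it contains infinitely many points of this orbit. So the first side is $c_n$.
\end{proof}

\begin{lemma}\label{lem:twoended}
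The group $K$ is virtually cyclic.
\end{lemma}

\begin{proof}
Let $W$ be a $K$-finite median subgraph containing $Kx$. The set $W\cap N(B)$ is finite, by Lemmas~\ref{lem:finite} and~\ref{lem:Lfinite}. Both $W\cap b$ and $W\cap b^*$ are infinite, since $b\subsetneq hb$. So $K$ has at least two ends.

Suppose that it has more than two. Then no end of $W$ is isolated. So there is a finite set $F\supset W\cap N(B)$ such that $W\setminus F$ has two infinite components $U_1,U_2$ contained in $b$. Choose $n$ large enough that $F\subset c_n$ and Lemma~\ref{lem:hskewers} applies. The subgraph $W\cap c_n^*$ is non-empty, connected and disjoint from $F$. So it misses one of the two components, say $U_1$.

Every path in $W$ from $U_1$ to $b^*$ or to $c_n^*$ passes through $F$. Hence, as $z$ goes to infinity in $U_1$, its distances to $W\cap b^*$ and to $W\cap c_n^*$ tend to infinity. By Lemma~\ref{lem:finite}(ii), so do its depths in $b$ and in $c_n$. Since $W$ lies in a bounded neighbourhood of $Kx$, this contradicts (D1).
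\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Step}]
The inequality $\Delta\geq3$ is Lemma~\ref{lem:triples}. Assume that the action is Noetherian, and keep the notation above.

By Lemma~\ref{lem:twoended}, $g$ commensurates $\langle h\rangle$. So $gh^mg^{-1}=h^{m'}$ for some $m\ge1$ and $m'\neq 0$. The stable translation length of $h$ is positive, so $|m'|=m$. Since $h^{m'}b=gh^mb\supsetneq b$, we have $m'=m$. After replacing $h$ with $h^m$, we may thus assume that $g$ and $h$ commute. If $g^ih^j=1$, then applying this element to $b$ gives $j=0$, and applying it to $a$ then gives $i=0$. So $P:=\langle g,h\rangle\cong\ZZ^2$.

Replace $(a,b,c)$ with $(a_n,b,c_n)$ for some large $n$, and fix $k\geq0$. By Lemma~\ref{lem:hskewers} and commutativity:
\begin{itemize}
\item $h$ fixes $a$, and every $\langle h\rangle$-orbit meets both sides of $B$ and both sides of $g^kC$;
\item $g$ fixes $b$, and every $\langle g\rangle$-orbit meets both sides of $A$ and both sides of $g^kC$.
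\end{itemize}
Hence $Px$ meets the four quadrants of any two of $A,B,g^kC$. Indeed, for a pair containing $A$, first use a power of $g$ to choose the side of $A$, then a power of $h$ to choose the side of the other hyperplane. For $\{B,g^kC\}$, use $h$ first and $g$ second.

In particular, $\tau_k=(a,b,g^kc)$ is a hollow triple. The chain $g^kc\subsetneq\cdots\subsetneq c$ shows that $\gamma(\tau_k)\ge k$.

Suppose that a finite-index subgroup of $P$ lies in a median-cocompact subgroup $Q\le H$. By Lemma~\ref{lem:core}, $Px$ lies in a $Q$-finite median subgraph. For every $k$, the hyperplanes $A,B,g^kC$ are pairwise transverse in this subgraph, so they are dual to one of its $3$-cubes. The $\tau_k$ therefore fall into finitely many $H$-orbits, which contradicts $\gamma(\tau_k)\to\infty$.
\end{proof}

\section{Cocompact cores}\label{sec:cores}

We use three known results.
\begin{itemize}
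\item If a group acts geometrically on a median graph, then each of its highest abelian subgroups acts cocompactly on a convex subgraph \cite[Theorem~3.6]{WW}.
\item A finitely generated group acting without hyperplane-inversions on a median graph of finite cubical dimension preserves a non-empty convex subgraph all of whose hyperplanes it skewers \cite[Propositions~3.2 and~3.5]{CS}; see also \cite[Fact~6.12]{GGT}.
\item A quasiconvex subgroup $Q$ of a hyperbolic group has finite height: there exists $n$ such that $\bigcap_{i=1}^n h_iQh_i^{-1}$ is finite whenever the $n$ cosets $h_iQ$ are distinct \cite{GMRS}.
\end{itemize}
Also, free abelian groups acting properly on $X$ have rank at most $\Delta$, by the flat torus theorem \cite[II.7.1]{BH}. So every free abelian subgroup of $H$ is virtually contained in a highest one.

\subsection{Median cores}

\begin{proof}[Proof of Theorem~\ref{thm:Median}]
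Suppose that $H$ is median-cocompact. Then (FG) follows from Lemma~\ref{lem:core}. Condition (AB) follows from \cite{WW} applied to an $H$-finite median subgraph, because the convex subgraphs of the latter are median subgraphs of $X$.

Conversely, assume (FG). Assume also that (AB) holds, or that $H$ does not contain $\ZZ^2$, or that $\Delta\le2$.

We begin with a reduction. Passing to the cubical subdivision removes inversions. It replaces each hyperplane with two copies whose stabilisers have index at most two in the original one, and it respects transversality, skewering, and median hulls of sets of vertices of $X$. By Lemma~\ref{lem:core}, the hypotheses and the conclusion are unchanged. Restricting to an invariant convex subgraph, we may then assume that all hyperplanes are skewered by $H$. Now $H_\sigma$ is finitely generated for every family $\sigma$ of pairwise transverse hyperplanes.

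We prove that $H_\sigma$ is median-cocompact by descending induction on $|\sigma|\le\Delta$. The case $\sigma=\emptyset$ is the theorem. Let $H'$ be the finite-index subgroup of $H_\sigma$ fixing both sides of each hyperplane in $\sigma$. Choose a fiber of each hyperplane in $\sigma$. Their intersection is a non-empty $H'$-invariant convex subgraph (it is $X$ if $\sigma=\emptyset$). Let $X'$ be the median hull of a connected $H'$-finite subgraph of this intersection.

Any hyperplane $J$ crossing $X'$ is transverse to all those in $\sigma$. So $H'_J$ has finite index in $H_{\sigma\cup\{J\}}$, and it is median-cocompact by induction. Suppose for contradiction that $X'$ is not $H'$-finite. Then Theorem~\ref{thm:Step} applies to $H'\curvearrowright X'$. In particular, $\Delta\ge3$.

We claim that $H'\curvearrowright X'$ is Noetherian. This is clear if $H\curvearrowright X$ is. Otherwise, $H$ is hyperbolic. The groups $H'_J$ are undistorted in $X$, hence in $H$, so they are quasiconvex. There are finitely many $H'$-orbits of hyperplanes in $X'$, so any infinite set of them contains infinitely many from one orbit. By finite height, finitely many of these have stabilisers with finite intersection. This proves the claim.

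Theorem~\ref{thm:Step} now provides $P\cong\ZZ^2$ in $H'$ that is not virtually contained in any median-cocompact subgroup of $H'$. So $H$ contains $\ZZ^2$ and $\Delta\geq3$, which means that we are assuming (AB). Hence $P$ is virtually contained in a median-cocompact subgroup $Q\le H$. But $Q\cap H'$ has finite index in $Q_\sigma$, so it is median-cocompact by Lemma~\ref{lem:core}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Hyp}]
In a hyperbolic group, the intersection of two quasiconvex subgroups is quasiconvex, hence finitely generated \cite[III.$\Gamma$.3--4]{BH}. So the first item implies the third. The groups $G_\sigma$ are median-cocompact by Lemma~\ref{lem:core}, hence quasiconvex, so the third item implies the second.

The action of $G$ is Noetherian by finite height, as in the previous proof, and $G$ does not contain $\ZZ^2$. By Theorem~\ref{thm:Median}, the second item implies that $H$ is median-cocompact. It is then undistorted, hence quasiconvex. The last assertion follows from the equivalence of the first and third items.
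\end{proof}

\subsection{Convex cores}

The argument here is a simpler version of the previous one, with pairs in place of triples.

\begin{proof}[Proof of Theorem~\ref{thm:Convex}]
Necessity follows from Lemma~\ref{lem:core} and \cite{WW}, as above. Conversely, assume (FG) and (AB$^c$). By Lemma~\ref{lem:factor} and Theorem~\ref{thm:Median}, there is an $H$-finite median subgraph $Y$. Call a pair $(a,c)$ of transverse halfspaces a \emph{gap} if $a\cap Y$ and $c\cap Y$ are non-empty and disjoint.

Suppose first that there are finitely many orbits of gaps. By Lemma~\ref{lem:core}, we can enlarge $Y$ inside its convex hull to an $H$-finite median subgraph containing a square dual to each gap. By Lemma~\ref{lem:equal}, this subgraph is the convex hull, and we are done. So we assume that there are infinitely many orbits of gaps, and we look for a contradiction.

For a gap $(a,c)$, let $\cA(a,c)$ be the finite set of halfspaces $a'\supset a$ missing $c\cap Y$. For such an $a'$, the pair $(a',c)$ is again a gap. Indeed, three quadrants are clearly non-empty, and a path in $Y$ from $a'$ to $c$ passes through $(a')^*\cap c^*$. Define heights $\alpha(a,c)$ and $\gamma(a,c)$ by chains, as in Section~\ref{sec:hollow}.

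Let $q\in c\cap Y$ be closest to $a\cap Y$. Then $q\in N(C)$, and every halfspace containing $a$ but not $q$ belongs to $\cA(a,c)$. Hence $d(q,a)\le\Delta(\alpha(a,c)+1)$. By Lemma~\ref{lem:finite}, gaps with bounded $\alpha$ form finitely many orbits. The same holds for $\gamma$ by symmetry.

Let $S(a,c)$ be the set of hyperplanes transverse to all the halfspaces in $\cA(a,c)$. It contains $C$, and its elements are transverse to $A$. Define the \emph{rank} of $(a,c)$ as the maximal length of a strictly decreasing chain of sets of the form $\sigma^\perp$ starting from $S(a,c)$. Ranks are bounded, by Lemma~\ref{lem:factor}. Let $r$ be the largest rank attained by gaps of arbitrarily large height, and fix $n$ such that all gaps with $\gamma\ge n$ have rank at most $r$. Fix also $n'$ such that $\gamma=n$ implies $\alpha\le n'$.

Let $m$ be large, and take a gap $(a,c)$ of rank $r$ whose height is very large compared with $m$. There is a chain $a=a_0\subsetneq\cdots\subsetneq a_m$ in $\cA(a,c)$ with $\gamma(a_t,c)\ge n$ for all $t$. Truncating a longest chain, choose $c_t\supset c$ such that $(a_t,c_t)$ is a gap with $\gamma(a_t,c_t)=n$. Then $\cA(a_t,c_t)\subset\cA(a,c)$, so $S(a_t,c_t)\supset S(a,c)$. The rank cannot exceed $r$, so
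$$S(a_t,c_t)=S(a,c)=:S\qquad\text{for all }t.$$

As $m$ is large, there are $\Delta+1$ indices, pairwise more than $n'$ apart, whose gaps lie in a single orbit. The $c_t$ all contain $c$ and miss $a\cap Y$, so they are pairwise nested or transverse. For $u>s+n'$, the inclusion $c_s\subset c_u$ would give $\alpha(a_s,c_s)>n'$. So two of our indices $s<u$ satisfy $c_u\subsetneq c_s$.

Choose $g\in H$ sending $(a_s,c_s)$ to $(a_u,c_u)$. Then $gS=S$, so $g^kC_s$ is transverse to $A_s$ for every $k\ge0$. Thus $(a_s,g^kc_s)$ is a gap, and its height $\gamma$ is at least $k$.

By (AB$^c$), a non-trivial power of $g$ lies in a subgroup of $H$ acting cocompactly on a convex subgraph $W$. Since $a_s\subsetneq ga_s$ and $gc_s\subsetneq c_s$, the hyperplanes $A_s$ and $g^kC_s$ cross $W$. By convexity, they are dual to a square of $W$. So the gaps $(a_s,g^kc_s)$ fall into finitely many orbits, although their heights are unbounded. This is the desired contradiction.
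\end{proof}

\subsection{Folded graphs}

\begin{proof}[Proof of Theorem~\ref{thm:Fold}]
The subgraph $\psi(X)$ of $Y$ is connected and $H$-finite. Since $H$ acts properly, it is finitely generated. By Theorem~\ref{thm:GGT}, $Z$ and $Z^c$ are equivariantly isometric to the median hull and the convex hull of $\psi(X)$. By Lemma~\ref{lem:core}, they are cocompact exactly when $H$ is median-cocompact and convex-cocompact respectively. Theorems~\ref{thm:Median} and~\ref{thm:Convex} conclude the proof.
\end{proof}

\section{Comparison with other criteria}\label{sec:comparison}

\paragraph{Comparison with \cite{GGT}.} Theorem~1.4 of \cite{GGT} concerns a finitely presented subgroup $H$ of a group acting geometrically on $X$, where either $X$ has cubical dimension two or $H$ is locally quasiconvex hyperbolic. It states that $H$ is median-cocompact exactly when the hyperplanes it skewers have finitely generated stabilisers.

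In both cases, this condition implies (FG). In dimension two, a pair of transverse hyperplanes has a finite stabiliser. In a locally quasiconvex group, finitely generated subgroups have finitely generated intersections. So Theorem~\ref{thm:Median} recovers this criterion, without finite presentability or a cocompact ambient group. The next two examples show that the criterion does not extend unchanged to dimension three, and that both changes we made are needed.

\begin{ex}
Let $H=\{(x,y,z)\in\ZZ^3\mid x+y+z=0\}$ act on the grid $\ZZ^3$. All subgroups of $H$ are finitely generated, so (FG) holds. The median of $(-2n,n,n)$, $(n,-2n,n)$ and $(n,n,-2n)$ is $(n,n,n)$, so $H$ is not median-cocompact. Hence (AB) cannot be dropped. In particular, abelian subgroups need not be median-cocompact, contrary to a passing remark at the end of \cite{GGT}.
\end{ex}

\begin{ex}
Brady \cite{Bra} and Lodha \cite{Lod} construct a hyperbolic group $G$ acting freely and cocompactly on a $3$-dimensional CAT(0) cube complex, together with a morphism $\phi:G\to\ZZ$ and a $\phi$-equivariant Morse function whose ascending and descending links are $2$-spheres. The kernel $H$ of $\phi$ is finitely presented and not hyperbolic. So it is not quasiconvex, and hence not median-cocompact.

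Restrict the Morse function to a fiber of a hyperplane $J$. Its ascending and descending links are links of vertices in triangulated $2$-spheres, so they are circles. By \cite[Theorem~4.1]{BB}, $H_J$ is finitely generated. Thus single hyperplanes do not suffice in (FG), even for a finitely presented subgroup of a hyperbolic group.
\end{ex}

\paragraph{Comparison with \cite{BL}.} The idea of testing all families of pairwise transverse hyperplanes is due to Beeker and Lazarovich. They prove that a finitely presented subgroup $H$ of a cubulated hyperbolic group is quasiconvex if and only if all the groups $H_\sigma$ are finitely presented. Their method, which \cite{GGT} also follows, resolves the action using a finite presentation, and they leave open whether finite generation suffices. Corollary~\ref{cor:Hyp} shows that it does. We avoid resolutions by working directly in the median hull of a Cayley graph.

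Counting orbits of pairwise transverse hyperplanes in order to prove cocompactness goes back to Sageev \cite{Sag2}. The role of highest abelian subgroups comes from Wise and Woodhouse \cite{WW}, whose theorem gives the necessity of (AB) and (AB$^c$). Convex cores were previously obtained for finitely generated purely loxodromic subgroups of right-angled Artin groups in \cite{KMT}, and they are studied through folds in \cite{BKL}.

\paragraph{The remaining case.} One would like Theorem~\ref{thm:Median} to hold with none of its three alternative hypotheses. We have neither proved nor disproved this. The Noetherian property enters Theorem~\ref{thm:Step} only in the proof of Proposition~\ref{prop:config}, where it makes $g$ commensurate $K$. We know of no geometric action on a median graph that fails to be Noetherian. However, proving that none exists would also rule out convex staircases in cocompact cubulations \cite{HS}, which is recorded as an open problem in \cite{She}.

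\end{document}
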